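# Minimax Estimation of Binary Configuration Probabilities under Sparse Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a distribution on $\{0,1\}^M$ from $N$ observations when its marginals are unknown and at most $s$ of its $p=2^M-M-1$ Bahadur correlation coefficients are nonzero. Belloni, Chen and Harding estimate these coefficients at the rate $\sqrt{sM/N}+\sqrt{M\log M/N}$, which matches the Lasso rate when $s\gtrsim\log M$. We first give a thresholded estimator that attains $\sqrt{sM/N}$ for every $s$ and for arbitrary marginals. It assumes only a bounded density ratio and runs in time nearly linear in $p$. We then show that the Lasso rate can itself be improved by a polynomial factor in their setting. For all $M,s,N$, and up to a factor $\log(es)$, the minimax rate is
$$\min\Big\{1,\ \sqrt{\tfrac{s\log(ep/s)}{N}},\ \big(\tfrac{M\sqrt s}{N}\big)^{1/3}+\big(\tfrac sN\big)^{1/4}\Big\}.$$
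Finally, under sparsity alone, we estimate the configuration probabilities with Kullback–Leibler risk $O(s\log(ep/s)/N)$, adaptively in $s$. The resulting Hellinger rate is optimal for every $N$ when $s$ is polynomial in $M$, and for every $s$ when $N\ge s\log^2(ep/s)$.

## 1. Introduction

A shopping basket, a list of advertisements seen by a user, and a combination of treatments are all vectors in $\{0,1\}^M$. The law of such a vector has $2^M-1$ free parameters, so estimation from a sample of moderate size requires structure. Bahadur (1961) parametrizes the law by $M$ marginal probabilities $\alpha_0$ and $p=2^M-M-1$ generalized correlation coefficients $r_0$. Independence between groups of coordinates makes many entries of $r_0$ vanish.

Belloni, Chen and Harding (2024), henceforth BCH, study this model when $r_0$ is $s$-sparse with unknown support. The main difficulty is that the basis in which $r_0$ is sparse depends on the unknown $\alpha_0$. BCH linearize the basis in the marginals and maximize a penalized worst-case likelihood. Their main result (Theorem 2 and Corollary 1) states that, with high probability,
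$$\|\hat r^{\rm FO}-r_0\|_N\lesssim\sqrt{\frac{s(M+\log(1/\delta))}{N}}+\sqrt{\frac{M\log(M/\delta)}{N}},\tag{1}$$
where $\|\cdot\|_N$ is the prediction norm defined in Section 2. The result assumes $M^3/N\to0$, a restricted eigenvalue condition, and bounds on the moments and derivatives of the basis. The first term in (1) is the Lasso rate with known marginals, and BCH use it as their benchmark. They note that a Euclidean adversarial set would avoid the factor $\log M$, at the expense of tractability.

This leaves three questions. Can a tractable estimator reach the benchmark for every $s$? Is the benchmark the minimax rate? Which assumptions are needed to estimate the probabilities themselves?

**Contributions.** First, we remove the second term of (1) with an explicit estimator that also controls every coefficient and selects no false interactions (Theorem 1 and Corollary 1). Its $\ell_2$ guarantee has no condition on the marginals or on the sample size.

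Second, we show that the benchmark is not the minimax rate. We determine that rate for all $(M,s,N)$ up to a factor $\log(es)$ (Theorems 2 and 3). The upper bound holds in the loss of BCH and under weaker assumptions. Up to logarithms, consistent estimation requires $M\sqrt s+s$ observations rather than $sM$. The gain comes from the fact that the large coefficients of a bounded sparse polynomial satisfy many short linear relations.

Third, we estimate the probabilities with Kullback–Leibler risk $O(s\log(ep/s)/N)$ assuming nothing but sparsity (Theorem 4). The bound is an oracle inequality valid for every distribution on the cube. Theorem 5 gives matching lower bounds.

**Related Literature.** Raginsky et al. (2008) threshold Walsh coefficients of binary densities, in a basis that is known. Our first estimator combines thresholding (Donoho and Johnstone 1994) with the median of means (Nemirovsky and Yudin 1983). Its analysis rests on a dimension-free bound for the effect of estimating the basis.

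Our second result is related to the lemma of Chang (2002). Sanders (2007) bounds dissociated subsets of the large spectrum of a bounded function using the logarithm of its algebra norm. Sanyal (2019) and Chakraborty et al. (2021) prove bounds of order $\sqrt s\log s$ for the Fourier dimension of sparse Boolean functions. Our Lemma 3 is a bound of Sanders's type for families that avoid only short relations. Such families appear in Shkredov (2008). Eskenazis et al. (2022) show that boundedness reduces the entropy of low-degree polynomials, whereas we allow any degree. The lower bounds of Haviv and Regev (2015) and van Doornmalen et al. (2026) for sparse polynomials concern exact and uniform recovery. One of our lower bounds adapts the addressing function, which is standard in this literature.

Our third result uses local entropy (Le Cam 1973, Birgé 1983) and progressive mixtures (Barron 1987, Yang and Barron 1999), with marginal likelihood bounds in the manner of Haussler and Opper (1997). The closest work is Compton et al. (2026). They obtain sharp Kullback–Leibler rates for convex hulls of known densities by means of ratio covers, and our Lemma 5 is a perturbed form of their covering results. The Bahadur model is not convex. We reduce it locally to a convex problem using the first-order expansion idea of BCH.

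## 2. Problem Formulation

We observe i.i.d. $Y_1,\dots,Y_N$ with probability mass function (pmf) $P$ on $\mathcal Y=\{0,1\}^M$, where $M\ge3$ and $N\ge2$. Let $\alpha_0=\mathbb E Y_1$. For $a\in[0,1]^M$, let $\mu_a$ be the product pmf with marginals $a$, and put
$$z_j(y,a)=\frac{y_j-a_j}{\sqrt{a_j(1-a_j)}},\qquad W_S(a,y)=\prod_{j\in S}z_j(y,a),\qquad S\subseteq[M].$$
We set $z_j=0$ if $a_j\in\{0,1\}$. The vector $W(a,y)\in\mathbb R^p$ collects the $W_S$ with $|S|\ge2$. If $\alpha_0\in(0,1)^M$, the Bahadur representation is
$$P=f\mu_{\alpha_0},\qquad f=1+W(\alpha_0,\cdot)'r_0,\qquad r_{0S}=\mathbb E_PW_S(\alpha_0,\cdot).$$

To include boundary marginals, we also use the form
$$P=\sum_{S\subseteq[M]}\theta_S\,g_S^{\alpha_0},\qquad g_S^a(y)=\prod_{j\in S}(y_j-\tfrac12)\prod_{j\notin S}a_j^{y_j}(1-a_j)^{1-y_j},\tag{2}$$
where $\theta_S=\mathbb E_P\prod_{j\in S}2(y_j-\alpha_{0j})$. This holds for every pmf, because in one coordinate $\{\mu_a,\,y-\frac12\}$ and $\{1,\,2(y-a)\}$ are dual bases. We have $\theta_\emptyset=1$ and $\theta_{\{j\}}=0$. For interior marginals, $\theta_S$ is a positive multiple of $r_{0S}$. For $1\le s\le p$, let $\mathcal P_s$ be the set of pmfs with at most $s$ nonzero $\theta_S$, $|S|\ge2$.

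The prediction norm of BCH is
$$\|v\|_N^2=\frac1N\sum_{i=1}^N\frac{\{W(\alpha_0,Y_i)'v\}^2}{f(Y_i)^2}.$$
When $f$ is bounded above and away from zero, its population version is equivalent to $\|v\|_2$.

**Notation.** We write $H^2(P,Q)=\sum_y(\sqrt{P(y)}-\sqrt{Q(y)})^2$ and $\chi^2(P\|Q)=\sum_y(P(y)-Q(y))^2/Q(y)$. Then $\frac14\|P-Q\|_1^2\le H^2\le{\rm KL}\le\chi^2$. The Bernoulli Kullback–Leibler divergence is ${\rm kl}$. Let $\phi(a)=\arcsin\sqrt a$, applied coordinatewise. Two Bernoulli laws whose angles $\phi$ differ by $\Delta$ satisfy $H^2=2-2\cos\Delta\ge\Delta^2/2$.

For $x\in\{-1,1\}^M$ we write $x_S=\prod_{j\in S}x_j$. Norms of polynomials in $x$ refer to the uniform law. The letters $C,c$ denote positive constants, universal unless stated otherwise. We fix $\delta\in(0,1)$ and put
$$t=\log(4/\delta),\qquad \ell_s=\log(ep/s),\qquad D_s=s\ell_s,\qquad m=\min(s,M).$$
Since $D_s$ increases in $s$ and $2^{M-1}\le p\le e^{M-1}$,
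$$s\le D_s,\qquad \tbinom ps\le e^{D_s},\qquad \ell_s\le M,\qquad \log(es)\le m,\qquad Mm\le3D_s.\tag{3}$$

## 3. Technical Assumptions

**Assumption 1 (Sparsity).** $P\in\mathcal P_s$.

**Assumption 2 (Bounded density ratio).** $\alpha_0\in(0,1)^M$ and $f\le L$.

**Assumption 3 (Bounded features).** $|W_S(\alpha_0,y)|\le B$ for all $S$ and $y$.

**Assumption 4 (Positivity on the sample).** $\min_if(Y_i)>\xi>0$ with probability at least $1-\epsilon$.

Necessarily $L,B\ge1$. Assumption 4 is used only for statements about $\|\cdot\|_N$. Let $R(a)=\max\{\sqrt{a/(1-a)},\sqrt{(1-a)/a}\}$. Assumption 3 says that $\alpha_0$ belongs to the compact set
$$\mathcal A_B=\Big\{a\in(0,1)^M:\prod_jR(a_j)\le B\Big\}.$$

**Remark 1.** Assumptions 1, 2 and 4 are part of Assumption 1 of BCH, which also requires $\alpha_0\in(\eta,1-\eta)^M$. Their Corollary 1, through their Assumption 4, requires $\max_i\|W(\alpha_0,Y_i)\|_\infty\le C'$ with high probability. For large $N$ these conditions imply our Assumption 3.

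To see this, let $U=\sum_j\log R(\alpha_{0j})$ and $S(y)=\{j:|z_j(y,\alpha_0)|=R(\alpha_{0j})\}$. The variable $\log|W_{S(y)}(\alpha_0,y)|$ lies in $[0,U]$ and has mean at least $\eta U$. It is therefore at least $\eta U/2$ with probability at least $\eta/2$. One such observation forces $\eta U/2\le\log\max(C',\eta^{-1/2})$. Thus (1) concerns nearly balanced marginals. Our Theorems 1 and 4 have no such restriction. ∎

**Example 1.** Sparsity alone does not suffice for estimating $r_0$. Let coordinates $3,\dots,M$ be fair coins independent of everything else, and let coordinates 1 and 2 have mean $u$. Then $r_{0\{1,2\}}=1$ if these two coordinates coincide, and $r_{0\{1,2\}}=0$ if they are independent. The two laws become indistinguishable as $u\to0$. ∎

## 4. Proposed Estimators

For the first two estimators, let $n=\lfloor N/2\rfloor$ and let $\hat\alpha$ be the mean of $Y_1,\dots,Y_n$.

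**Thresholded estimator.** Let $C_1,C_2$ be the universal constants fixed in the proof of Theorem 1, and put
$$k=\lceil C_1L^2(M+t)\rceil,\qquad\lambda=C_2L^{3/2}\sqrt{(M+t)/N}.$$
Form $k$ disjoint groups of size $\lfloor n/k\rfloor$ from $Y_{n+1},\dots,Y_{2n}$. Let $\tilde r_S$ be a median of the group means of $W_S(\hat\alpha,\cdot)$. If $k>n$, set $\tilde r=0$. Define
$$\hat r^{\rm TH}_S=\tilde r_S\,\mathbf 1\{|\tilde r_S|>\lambda\}.$$
This estimator does not use $s$. All the means of one group are obtained by applying a tensor product of $M$ two-by-two matrices to its histogram. The total cost is $O(NM+kM2^M)$ arithmetic operations.

**Projection estimator.** Thresholding ignores the restrictions that boundedness places on the support. To use them, define
$$\mathcal R=\Big\{r\in\mathbb R^p:\ \|r\|_0\le s,\ \max_{x\in\{-1,1\}^M}\Big|\sum_Sr_Sx_S\Big|\le LB\Big\}$$
and
$$\psi=\min\Big\{1,\ \sqrt{\frac{D_s}N},\ \Big(\frac{M\sqrt s\log(es)}N\Big)^{1/3}+\Big(\frac sN\Big)^{1/4}\log(es)\Big\}.\tag{4}$$
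Let $\mathcal N$ be a maximal subset of $\mathcal R$ with pairwise Euclidean distances greater than $\psi$. Let $\hat a$ minimize $H(\mu_a,\mu_{\hat\alpha})$ over $a\in\mathcal A_B$. Define
$$\hat r^{\rm PR}\in\arg\min_{r\in\mathcal N}\|r-\bar r\|_2,\qquad\bar r=\frac1n\sum_{i=n+1}^{2n}W(\hat a,Y_i).$$

**Mixture estimator.** For this estimator assume $N\ge M$, and let $n=\lfloor N/3\rfloor\ge N/5$. Put $\mathbf k(a)=(\lfloor\sqrt M\phi(a_j)\rfloor)_{j\le M}$. For a family $\mathcal S$ of $s$ interaction sets, let $\mathcal P_{\mathcal S}$ contain the pmfs with $\theta_S=0$ outside $\mathcal S\cup\{\emptyset\}$. For $\mathbf k\in\mathbb Z^M$, let $\mathcal P_{\mathcal S,\mathbf k}$ contain those whose marginals $a$ satisfy $\mathbf k(a)=\mathbf k$.

Section 5.3 attaches to each $\mathcal P_{\mathcal S,\mathbf k}$ a finite sieve $\mathcal Q_{\mathcal S,\mathbf k}$ of positive pmfs. Sums over $Q$ run over the disjoint union of these sieves, for all $1\le s\le p$. Let $\check\alpha$ be the mean of $Y_{2n+1},\dots,Y_{3n}$. Give $Q\in\mathcal Q_{\mathcal S,\mathbf k}$ the weight
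$$w(Q)=\exp\{-C_3D_{|\mathcal S|}-\|\mathbf k-\mathbf k(\check\alpha)\|_1\},$$
where $C_3$ is a universal constant. Define
$$\hat P=\frac1n\sum_{i=n}^{2n-1}\hat P_i,\qquad\hat P_i=\frac{\sum_Qw(Q)\big\{\prod_{l\le i}Q(Y_l)\big\}\,Q}{\sum_Qw(Q)\prod_{l\le i}Q(Y_l)}.$$
The estimator $\hat P$ is a pmf and uses no knowledge of $s$, $L$ or $B$.

## 5. Theoretical Results

### 5.1. Rates of Convergence for the Correlation Coefficients

We begin with the tractable estimator.

**Theorem 1 (Thresholded estimator).** *Suppose Assumptions 1 and 2 hold. With probability at least $1-\delta$, we have ${\rm supp}(\hat r^{\rm TH})\subseteq{\rm supp}(r_0)$, $\|\hat r^{\rm TH}-r_0\|_\infty\le2\lambda$, and*
$$\|\hat r^{\rm TH}-r_0\|_2\le CL^{3/2}\sqrt{\frac{s(M+t)}N}.$$

**Corollary 1.** *Suppose Assumptions 1–4 hold and $N\ge s(M+t)$. With probability at least $1-\delta-\epsilon$,*
$$\|\hat r^{\rm TH}-r_0\|_N\le\frac{CL^2B}{\xi}\sqrt{\frac{s(M+t)}N}.$$

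Corollary 1 is (1) without its second term. The next theorem improves the first term as well.

**Theorem 2 (Projection estimator).** *Suppose Assumptions 1–3 hold. With probability at least $1-\delta$,*
$$\|\hat r^{\rm PR}-r_0\|_2\le C_{L,B}\Big(\psi+\sqrt{\frac{t\log(es)}N}\Big),$$
*and the same bound holds for $\|\mu_{\hat a}\{1+W(\hat a,\cdot)'\hat r^{\rm PR}\}-P\|_1$. If Assumption 4 also holds, the same bound holds for $\xi\|\hat r^{\rm PR}-r_0\|_N$ with probability at least $1-\delta-\epsilon$.*

For example, take $s=M^2$ and $N\asymp M^{7/2}$, so that $M^3/N\to0$. Then (1) is of order $M^{-1/4}$, whereas $\psi\asymp M^{-3/8}\log M$. The source of the improvement is the following entropy bound, in which $M$ multiplies $\sqrt s$ instead of $s$.

**Proposition 1.** *Let $0<\varepsilon\le1$. A subset of $\mathcal R$ with pairwise distances greater than $\varepsilon$ has log-cardinality at most*
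$$C_{L,B}\Big(\frac{M\sqrt s\log(es)}\varepsilon+\frac{s\log^4(es)}{\varepsilon^2}\Big).$$

All the exponents in (4) are sharp. Define
$$\rho=\min\Big\{1,\ \sqrt{\frac{D_s}N},\ \Big(\frac{M\sqrt s}N\Big)^{1/3}+\Big(\frac sN\Big)^{1/4}\Big\}.$$

**Theorem 3 (Lower bound).** *For all $M,s,N$ and every estimator $\hat r$, there is $P\in\mathcal P_s$ with $\alpha_0=(\frac12,\dots,\frac12)$ and $\frac12\le f\le\frac32$ such that $\mathbb P(\|\hat r-r_0\|_2\ge c\rho)\ge\frac15$. The same holds for the Hellinger error of every estimator of $P$.*

We have $\rho\le\psi\le\rho\log(es)$. Theorems 2 and 3 therefore determine the minimax $\ell_2$ rate under Assumptions 1–3, for fixed $L\ge3/2$ and $B$, up to a factor $\log(es)$. Direct comparison of the terms, using $\ell_s\le M$, gives
$$\rho=\psi=\sqrt{D_s/N}\qquad\text{when }N\ge D_s\min(s,\ell_s).\tag{5}$$
In this range the bounds agree up to constants.

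### 5.2. Rates of Convergence for the Configuration Probabilities

Example 1 does not obstruct estimation of $P$. For that purpose Assumptions 2–4 can all be dropped.

**Theorem 4 (Mixture estimator).** *Let $N\ge M$. For every pmf $P$ on $\{0,1\}^M$,*
$$\mathbb E\,{\rm KL}(P\|\hat P)\le C\min_{1\le s\le p}\Big\{\inf_{P^*\in\mathcal P_s}{\rm KL}(P\|P^*)+\frac{s\log(ep/s)}N\Big\}.$$
*If $P\in\mathcal P_s$, then also $H^2(P,\hat P)\le C(D_s+t)/N$ with probability at least $1-\delta$.*

For $N<M$ the Hellinger bound holds for any pmf in place of $\hat P$, by (3).

**Theorem 5 (Lower bound).** *Suppose that (a) $N\ge D_s\min(s,\ell_s)$, or (b) $s\le M^\beta$ for some $\beta>0$. Then every estimator $\tilde P$ satisfies*
$$\sup_{P\in\mathcal P_s}\mathbb P\big(H^2(P,\tilde P)\ge c\min\{1,D_s/N\}\big)\ge\tfrac15.$$
*The constant $c$ is universal in case (a) and depends only on $\beta$ in case (b).*

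The construction for (b) uses rare items and an unbounded density ratio. It shows that the faster rate of Theorem 2 is unavailable under sparsity alone.

**Table 1.** Comparison of estimators at fixed confidence.

| Estimator | Assumptions | Loss | Rate | Computation |
|---|---|---|---|---|
| First-order (BCH) | 1–4 and others | $\Vert\cdot\Vert_N$ | $\sqrt{(s+\log M)M/N}$ | concave program |
| Thresholded | 1–2 | $\ell_2$ | $\sqrt{sM/N}$ | fast transforms |
| Projection | 1–3 | $\ell_2$ | $\psi$ | exhaustive search |
| Mixture | 1 | $\sqrt{\rm KL}$, $H$ | $\sqrt{D_s/N}$ | exhaustive summation |

Corollary 1 and Theorem 2 give the second and third rates in $\|\cdot\|_N$ as well.

### 5.3. Construction of the Sieves

**Proposition 2.** *For each $\mathcal S$ with $|\mathcal S|=s$ and each $\mathbf k$, there is a finite set $\mathcal Q_{\mathcal S,\mathbf k}$ of positive pmfs, empty if $\mathcal P_{\mathcal S,\mathbf k}$ is empty, with the following properties.*

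*(a) Every $P^*\in\mathcal P_{\mathcal S,\mathbf k}$ satisfies $\chi^2(P^*\|Q)\le D_s/N$ for some $Q\in\mathcal Q_{\mathcal S,\mathbf k}$.*

*(b) Every pmf $P$ satisfies $\sum_{Q\in\mathcal Q_{\mathcal S,\mathbf k}}e^{-NH^2(P,Q)/20}\le e^{C_0D_s}$, where $C_0$ is universal.*

The construction is carried out in Section EC.3. Within a Hellinger ball of radius $\varepsilon$, we place a grid on the marginals that is finer than $\varepsilon$ by a factor $e^{O(m)}$. This costs $O(Mm)=O(D_s)$ in entropy. On each grid cell, a first-order expansion puts the model within a small multiple of $\varepsilon^2$ of a linear space of dimension at most $s+M+1$. A convexity argument then covers the cell, with no lower bound on the probabilities.

## 6. Discussion

Under the assumptions of BCH, unknown marginals cost at most a factor $\log(es)$ in the minimax rate, and only a constant in the range (5). The Lasso rate is optimal in that range and can be polynomially suboptimal below it.

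Several questions remain. We do not know whether the factor $\log(es)$ between Theorems 2 and 3 can be removed, or whether Theorem 2 holds without Assumption 3. For superpolynomial $s$ and $N<D_s\ell_s$, we do not prove that Theorem 4 is sharp. We have no efficient algorithm for the projection and mixture estimators. Our lower bounds concern population losses, and we have not treated covariates.

## Appendix

We first state two lemmas on the estimated marginals. They are proved in Section EC.2.

**Lemma 1.** *Under Assumption 2, $nH^2(\mu_{\hat\alpha},\mu_{\alpha_0})\le24L(M+t)$ with probability at least $1-e^{-t}$.*

In the next lemma vectors are indexed by all $S\subseteq[M]$, with $r_{0\emptyset}=1$ and $r_{0\{j\}}=0$. With this convention $\|r_0\|_2^2=\mathbb E_Pf\le L$.

**Lemma 2.** *Suppose Assumptions 1 and 2 hold. For $a\in[0,1]^M$ and $\kappa\ge2$, put*
$$h=H(\mu_a,\mu_{\alpha_0}),\qquad G=\{\mu_{\alpha_0}\le\kappa^2\mu_a\},\qquad r^a_S=\mathbb E_P[W_S(a,\cdot)\mathbf 1_G].$$
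*Then:*

*(i) $P(G^c)\le4Lh^2$, and $\mathbb E_P[(\sum_Sv_SW_S(a,\cdot))^2\mathbf 1_G]\le\kappa^2L\|v\|_2^2$ for all $v$;*

*(ii) $\|r^a-r_0\|_\infty\le(\kappa+1)Lh$;*

*(iii) $\|r^a-r_0\|_2\le C\kappa Lh\sqrt{\log(es)}$.*

**Proof of Theorem 1.** We show that $\|\tilde r-r_0\|_\infty\le\lambda$ with probability at least $1-2e^{-t}$. All three claims then follow from the definition of $\hat r^{\rm TH}$. Take $C_1=768$. If $k>n$, then $\lambda\ge\sqrt L\ge\|r_0\|_\infty$ for $C_2$ large, and we are done.

Suppose $k\le n$. Condition on a first subsample for which the bound of Lemma 1 holds, and apply Lemma 2 with $a=\hat\alpha$ and $\kappa=2$. A given group meets $G^c$ with probability at most
$$(n/k)\,4Lh^2\le96L^2(M+t)/k\le1/8.$$
The group mean of $W_S(\hat\alpha,\cdot)\mathbf 1_G$ has variance at most $8Lk/n$. By Chebyshev's inequality, it is farther than $8\sqrt{Lk/n}$ from $r_S^a$ with probability at most $1/8$. Hence each group mean of $W_S(\hat\alpha,\cdot)$ is within this distance of $r^a_S$ with probability at least $3/4$.

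By Hoeffding's inequality, the same holds for all the medians, except with probability $2^Me^{-k/8}\le e^{-t}$. Lemma 2(ii) then gives $\|\tilde r-r_0\|_\infty\le8\sqrt{Lk/n}+3Lh\le\lambda$ for $C_2$ large. ∎

**Proof of Corollary 1.** We use the matrix Chernoff bound (Tropp 2012). It states that independent positive semidefinite $d\times d$ matrices with $\|X_i\|_{\rm op}\le b$ satisfy $\mathbb P(\|\sum X_i\|_{\rm op}\ge x)\le de^{-x/b}$ whenever $x\ge e^2\|\sum\mathbb EX_i\|_{\rm op}$.

Let $T={\rm supp}(r_0)$ and $X_i=W_T(\alpha_0,Y_i)W_T(\alpha_0,Y_i)'$, where $W_T$ denotes the subvector indexed by $T$. Then $\|X_i\|_{\rm op}\le sB^2$ and $\|\mathbb EX_i\|_{\rm op}\le L$. Therefore $\|N^{-1}\sum X_i\|_{\rm op}\le e^2L+B^2$, except with probability $se^{-N/s}\le e^{-t}$. On the event in the preceding proof, $\hat r^{\rm TH}-r_0$ is supported on $T$ and has norm at most $2\lambda\sqrt s$. Assumption 4 completes the proof. ∎

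**Proof of Theorem 2.** Constants may depend on $L$ and $B$. Put $K=LB$.

*Step 1: boundedness.* Suppose a multiaffine function is bounded in absolute value by $b$ on a box centered at zero. Dilating side $j$ by $c_j\ge1$, one coordinate at a time, increases the bound to at most $b\prod_jc_j$.

The two values of $z_j(\cdot,a)$ have opposite signs and absolute values $R(a_j)^{\pm1}$. Since $|f-1|\le L$, it follows that $r_0\in\mathcal R$. It also follows that
$$|W(a,y)'r|\le KB\qquad(r\in\mathcal R,\ a\in\mathcal A_B).\tag{6}$$
Moreover $\|r\|_2\le K$ on $\mathcal R$. These bounds prove the theorem when $\psi=1$, so assume $\psi<1$.

*Step 2: the marginals.* For $a\in\mathcal A_B$ we have $B^{-2}\le2^M\mu_a\le B^2$. Lemma 2 thus applies to $\hat a$ with $\kappa=2B^2$ and $G=\mathcal Y$. By the choice of $\hat a$, $H(\mu_{\hat a},\mu_{\alpha_0})\le2H(\mu_{\hat\alpha},\mu_{\alpha_0})$. On the event of Lemma 1,
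$$\|r^{\hat a}-r_0\|_2^2\le C\frac{(M+t)\log(es)}N\le C\Big(\psi^2+\frac{t\log(es)}N\Big).\tag{7}$$
For the last step, note that $M\log(es)/N\le3D_s/N$ by (3). If instead $\psi$ equals the third expression in (4), then $M\log(es)/N\le\psi^3$.

*Step 3: the net.* Choose $r^*\in\mathcal N$ with $\|r^*-r_0\|_2\le\psi$. For each fixed $c>0$,
$$\sum_{r\in\mathcal N}e^{-cN\|r-r^*\|_2^2}\le e^{C_cN\psi^2}.\tag{8}$$
If $\psi$ equals the third expression in (4), this holds because Proposition 1 gives $\log|\mathcal N|\le CN\psi^2$. If $\psi^2=D_s/N$, a volume comparison shows that at most $\binom ps(2^{i+1}+1)^s\le e^{3(i+1)D_s}$ points of $\mathcal N$ lie within $2^i\psi$ of $r^*$. Summing over dyadic shells gives (8).

*Step 4: the $\ell_2$ error.* Condition on the first subsample. On coordinates $|S|\ge2$, the mean of $\bar r$ is $r^{\hat a}$. Fix $v=r-r^*$ with $r\in\mathcal N$. Bernstein's inequality, (6) and Lemma 2(i) give
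$$\mathbb P\big(\langle\bar r-r^{\hat a},v\rangle\ge\|v\|_2^2/4\big)\le e^{-2cN\|v\|_2^2}.$$
By (8), except with probability $e^{-t}$, this event occurs for no $v$ with $\|v\|_2^2\ge C(\psi^2+t/N)$.

The definition of $\hat r^{\rm PR}$ shows that $\hat v=\hat r^{\rm PR}-r^*$ satisfies
$$\|\hat v\|_2^2\le2\langle\bar r-r^{\hat a},\hat v\rangle+2\|r^{\hat a}-r^*\|_2\|\hat v\|_2.$$
So either $\|\hat v\|_2\le4\|r^{\hat a}-r^*\|_2$ or $\langle\bar r-r^{\hat a},\hat v\rangle\ge\|\hat v\|_2^2/4$. Together with (7), each case gives the stated $\ell_2$ bound.

Since $P/\mu_{\hat a}=\sum_Sr^{\hat a}_SW_S(\hat a,\cdot)$, the $\ell_1$ bound follows from Cauchy–Schwarz, Parseval's identity and (7).

*Step 5: the prediction error.* Fix $r\in\mathcal N$ and put $u=W(\alpha_0,\cdot)'(r-r_0)$. Then $u^2\le b:=(2KB)^2$ and $\mathbb E_Pu^2\le L\|r-r_0\|_2^2$. Since $e^z\le1+2z$ on $[0,1]$, Markov's inequality gives, except with probability $e^{-x}$,
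$$\frac1N\sum_iu(Y_i)^2\le2L\|r-r_0\|_2^2+\frac{bx}N.$$
Take $x=N\|r-r^*\|_2^2+CN\psi^2+t$. By (8), the inequality then holds for all $r\in\mathcal N$ except with probability $e^{-t}$. Apply it at $\hat r^{\rm PR}$ and use Assumption 4. The total failure probability is at most $3e^{-t}+\epsilon$. ∎

**Proof of Theorem 4.** By (3), $\sum_{\mathbf k\in\mathbb Z^M}e^{-\|\mathbf k\|_1/2}\le5^M\le e^{5D_s}$. Take $C_3=2(C_0+7)$. Proposition 2(b) and (3) give, for every value of $\check\alpha$,
$$\sum_Q\sqrt{w(Q)}\,e^{-nH^2(P,Q)/4}\le\sum_{s=1}^pe^{-D_s}\le1.\tag{9}$$

Fix $P^*\in\mathcal P_{\mathcal S,\mathbf k}$ with $|\mathcal S|=s$, marginals $\alpha^*$, and ${\rm KL}(P\|P^*)<\infty$. Take $Q^*$ from Proposition 2(a). Choose a set $J$ of at most $m$ coordinates meeting every member of $\mathcal S$. Summing (2) over $y_J$ shows that the coordinates outside $J$ are independent under $P^*$.

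Put $X_j=\sqrt M|\phi(\check\alpha_j)-\phi(\alpha_{0j})|$. The binomial Chernoff bound and $n\ge M/5$ give $\mathbb P(X_j>x)\le2e^{-x^2/10}$. By the definition of $w$,
$$\log\frac1{w(Q^*)}\le C_3D_s+M+\sum_jX_j+\sqrt M\|\phi(\alpha^*)-\phi(\alpha_0)\|_1.\tag{10}$$
Independence outside $J$ gives $\sum_{j\notin J}{\rm kl}(\alpha_{0j}\|\alpha_j^*)\le{\rm KL}(P\|P^*)$. The last term of (10) is therefore at most $2m\sqrt M+M\sqrt{2\,{\rm KL}(P\|P^*)}$. Thus
$$\mathbb E\log(1/w(Q^*))\le CD_s+M\,{\rm KL}(P\|P^*).$$
Jensen's inequality also gives
$${\rm KL}(P\|Q^*)-2\,{\rm KL}(P\|P^*)=\mathbb E_P\log\frac{(P^*)^2}{PQ^*}\le\log\{1+\chi^2(P^*\|Q^*)\}\le\frac{D_s}N.$$

Let $Z_i=\sum_Qw(Q)\prod_{l\le i}Q(Y_l)/P(Y_l)$. Then $Z_{i+1}/Z_i=\hat P_i(Y_{i+1})/P(Y_{i+1})$. Convexity and telescoping give
$$n\,\mathbb E\,{\rm KL}(P\|\hat P)\le\mathbb E\log Z_n-\mathbb E\log Z_{2n}.$$
Since $\mathbb E_P\sqrt{Q/P}\le e^{-H^2(P,Q)/2}$, subadditivity of the square root and (9) give $\mathbb E\sqrt{Z_n}\le1$. Hence $\mathbb E\log Z_n\le0$. Keeping only $Q^*$ in $Z_{2n}$ gives
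$$-\mathbb E\log Z_{2n}\le\mathbb E\log(1/w(Q^*))+2n\,{\rm KL}(P\|Q^*).$$
These bounds and $M\le N\le5n$ prove the oracle inequality.

Now let $P=P^*$. The tail bound on $X_j$ gives $\mathbb Ee^{uX_j}\le e^{C(1+u^2)}$. Separate $J$ from its complement by Cauchy–Schwarz. Then use Hölder's inequality inside $J$ and independence outside it. This gives $\mathbb Ee^{\sum_jX_j}\le e^{C(M+m^2)}\le e^{CD_s}$. By (10), for $i\le2n$,
$$\mathbb EZ_i^{-1}\le\mathbb E[1/w(Q^*)]\,\{1+\chi^2(P\|Q^*)\}^i\le e^{CD_s}.$$

Define $Z_i'$ like $Z_i$, with weights $w(Q)e^{nH^2(P,Q)/2}$. Convexity gives $e^{nH^2(P,\hat P_i)/2}\le Z_i'/Z_i$. For $n\le i<2n$, (9) gives $\mathbb E\sqrt{Z_i'}\le1$. Therefore
$$\mathbb Ee^{nH^2(P,\hat P_i)/8}\le(\mathbb E\sqrt{Z_i'})^{1/2}(\mathbb EZ_i^{-1})^{1/4}\le e^{CD_s}.$$
By convexity the same bound holds for $\hat P$. Markov's inequality finishes the proof. ∎

## Electronic Companion

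### EC.1. Proofs of the Lower Bounds

We use three classical facts.

*Testing.* Let $\mathcal C$ be a family of at least two pmfs with $N\,{\rm KL}(P\|P')\le\frac18\log|\mathcal C|$ for all pairs. Then every test errs with probability at least $1/5$ under some member. This follows from Fano's inequality if $|\mathcal C|\ge3$, and from Pinsker's inequality if $|\mathcal C|=2$.

*Codes.* For $n\ge1$ and $q\ge2$, there is a code in $[q]^n$ with Hamming distances greater than $n/4$ and log-cardinality at least $cn\log q$. Indeed, a ball of radius $n/4$ contains at most a fraction $e^{-n\,{\rm kl}(3/4\|1/q)}$ of all words. Given $n$ disjoint pools of $q$ subsets of $[M]$, a codeword selects one set from each pool.

*Signs* (Spencer 1985). Let $A$ be a $d\times n$ matrix with entries in $[-1,1]$ and $d\ge n$. Then some $\sigma\in\{-1,1\}^n$ satisfies $\|A\sigma\|_\infty\le C\sqrt{n\log(2d/n)}$.

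**Proof of Theorem 3.** Let $\varepsilon=\rho/2$, so that
$$N\varepsilon^2\le E:=\min\{D_s,\ M\sqrt s/\varepsilon+s/\varepsilon^2\}.$$
It suffices to construct at least $e^{cE}$ polynomials $g=\sum_{|S|\ge2}r_Sx_S$, each with at most $s$ terms, such that
$$\|g\|_\infty\le C,\qquad\|g\|_2=\varepsilon,\qquad\|g-g'\|_2^2\ge\varepsilon^2/2\quad(g\ne g').\tag{11}$$
Indeed, put $x=2y-1$ and $P_g=2^{-M}(1+c_0g)$ with $c_0$ small. These pmfs satisfy the conditions of the theorem. They also satisfy ${\rm KL}(P_g\|P_{g'})\le8c_0^2\varepsilon^2$ and $H^2(P_g,P_{g'})\ge c_0^2\varepsilon^2/12$. The testing bound then gives both claims.

*First construction.* Let $n=\max(1,\lfloor s/2\rfloor)$ and $q=\min(\lfloor p/n\rfloor,\lfloor2^{1/\varepsilon^2}\rfloor)\ge2$. Let $M'\le M$ be minimal with $2^{M'}-M'-1\ge nq$. Then $2^{M'}\le8nq$. Form $n$ pools of $q$ interaction sets inside $[M']$.

For each codeword, give its selected sets the coefficients $\pm\varepsilon/\sqrt n$, with signs from Spencer's theorem. Then $\|g\|_\infty\le C\varepsilon\sqrt{\log(16q)}\le C$, and (11) holds. The log-cardinality is at least $c\min(D_s,s/\varepsilon^2)$.

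This suffices if $s>M^2$ or $M$ is bounded, since then $M\sqrt s/\varepsilon\le Cs/\varepsilon^2$.

*Second construction.* Suppose $s\le M^2$ and $M$ is large. Let $w=\min(s,\lfloor\varepsilon^{-2}\rfloor)$, and let $b=2^k$ be the largest power of two with $b^2w\le s$. Write $x=(u,v)$ with $u\in\{-1,1\}^k$.

Since $b\le M$, we can form $bw$ pools of $\lfloor2^{M/2}\rfloor$ interaction sets in the coordinates of $v$. Index the pools by $(u,i)$ with $i\le w$. For a codeword $T$, put
$$g(u,v)=\frac\varepsilon{\sqrt w}\sum_{i=1}^wv_{T(u,i)}.$$
The indicator of a value of $u$ has $b$ terms, so $g$ has at most $b^2w\le s$ terms. Also $\|g\|_\infty\le\varepsilon\sqrt w\le1$, and (11) holds. The log-cardinality is at least $cbwM\ge cM\min(s,\sqrt s/\varepsilon)$.

The larger of the two families has log-cardinality at least $cE$. ∎

**Proof of Theorem 5.** Case (a) follows from Theorem 3 and (5). In case (b), constants may depend on $\beta$. If $s$ or $M$ is bounded, apply (a) with sample size $\max\{N,\lceil D_s\min(s,\ell_s)\rceil\}$, noting that an estimator may ignore observations. So assume that $s$ and $M$ are both large.

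Let $k=\lceil\beta\rceil$ and $l=\lfloor(s/2)^{1/(2k)}\rfloor$. Then $2\le l\le\sqrt M$ and $kl\le M/2$. For $u\in\{0,1\}^l$ and pairs $e\subseteq[l]$, define
$$\varphi_e(u)=\tfrac1{20}\prod_{j\in e}(u_j-1/l),\qquad\varphi_0=1+10\sum_e\varphi_e.$$
With $w=\sum_ju_j$,
$$\varphi_0=1+\tfrac14\Big\{(w-1)^2-\sum_j(u_j-1/l)^2\Big\}\ge\frac{w^2-3w+4}4\ge\frac{(w+1)^2}{20}\ge2\sum_e|\varphi_e|.$$

Now let $u$ consist of $k$ blocks of $l$ coordinates. Put $\Phi_0=\varphi_0^{\otimes k}$ and $\Phi_{\mathbf e}=\varphi_{e_1}\otimes\dots\otimes\varphi_{e_k}$. There are $n=\binom l2^k\ge cs$ indices $\mathbf e$, and $\sum_{\mathbf e}|\Phi_{\mathbf e}|\le\Phi_0/2$.

Write the remaining coordinates as signs $v$. Form $n$ pools of $\lfloor2^{M/4}\rfloor$ nonempty sets of these coordinates. Let $\mu$ be the product law with marginals $1/l$ on $u$ and uniform on $v$. For a codeword $T$ and $0<\tau\le1$, define
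$$P_T=\mu\cdot\Big\{\Phi_0(u)+\tau\sum_{\mathbf e}\Phi_{\mathbf e}(u)\,v_{T(\mathbf e)}\Big\}.$$
Every nonconstant term is a product of at least two centered coordinates, and there are at most $2l^{2k}\le s$ such terms. Also $P_T\ge\mu\Phi_0/2$. Hence $P_T\in\mathcal P_s$. Since $|P_T-P_{T'}|\le\tau\mu\Phi_0$, we have $\chi^2(P_T\|P_{T'})\le2\tau^2$.

Suppose $T(\mathbf e)\ne T'(\mathbf e)$, and fix $u$ to be the indicator vector of $\mathbf e$. Testing against $v_{T(\mathbf e)}$ gives
$$\sum_v|P_T-P_{T'}|(u,v)\ge\tau\Big\{\frac{(1-1/l)^l}{20\,l^2}\Big\}^k\ge\tau(80\,l^2)^{-k}.$$
More than $n/4$ indices contribute, so $2H(P_T,P_{T'})\ge\|P_T-P_{T'}\|_1\ge c\tau$. The code has log-cardinality at least $csM\ge cD_s$. The testing bound applies with $\tau^2=c\min(1,D_s/N)$. ∎

### EC.2. Technical Lemmas for Section 5.1

In the next two proofs we write $\alpha=\alpha_0$.

**Proof of Lemma 1.** Let $\Lambda_j(u)=\log\mathbb E_{\mu_\alpha}e^{u(y_j-\alpha_j)}$. Both $P$ and $\mu_\alpha$ have mean $\alpha$, and $e^x-1-x\ge0$. Hence, for $u\in\mathbb R^M$,
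$$\mathbb E_Pe^{u'(y-\alpha)}\le1+L\big(e^{\sum_j\Lambda_j(u_j)}-1\big)\le e^{L\sum_j\Lambda_j(u_j)}.$$
Define
$$I_j(x)=n\sup_u\{u(x-\alpha_j)-L\Lambda_j(u)\}=nL\,{\rm kl}(x'\|\alpha_j),\qquad x'=\alpha_j+(x-\alpha_j)/L.$$

Prescribe the signs of $\hat\alpha_j-\alpha_j$ and the integers $k_j=\lfloor I_j(\hat\alpha_j)\rfloor$. The multivariate Chernoff bound shows that this event has probability at most $e^{-\sum_jk_j}$. Summing over all prescriptions,
$$\mathbb Ee^{\frac12\sum_jI_j(\hat\alpha_j)}\le\Big(\frac{2\sqrt e}{1-e^{-1/2}}\Big)^M\le e^{3M}.$$
Thus $\sum_jI_j(\hat\alpha_j)\le6M+2t$ except with probability $e^{-t}$.

Finally, $|\sqrt{x'}-\sqrt{\alpha_j}|\ge|\sqrt x-\sqrt{\alpha_j}|/(2L)$, and likewise for the complementary probabilities. So $4LI_j(x)\ge nH^2(\mu_x,\mu_{\alpha_j})$. The claim follows because $H^2$ is subadditive over products. ∎

**Proof of Lemma 2.** Let $e^a_S\in\mathbb R^{\mathcal Y}$ be the tensor product whose $j$th factor is $(-\sqrt{a_j},\sqrt{1-a_j})$ for $j\in S$ and $(\sqrt{1-a_j},\sqrt{a_j})$ otherwise. These vectors form an orthonormal basis. Moreover $e^a_S=W_S(a,\cdot)\sqrt{\mu_a}$ wherever $\mu_a>0$, and in particular on $G$.

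Outside $G$ we have $\sqrt{\mu_\alpha}\le2(\sqrt{\mu_\alpha}-\sqrt{\mu_a})$. On $G$ we have $P\le\kappa^2L\mu_a$. These two facts prove (i).

Put
$$F=f\sqrt{\mu_\alpha}=\sum_Sr_{0S}e^\alpha_S,\qquad F^a=\frac{f\mu_\alpha\mathbf 1_G}{\sqrt{\mu_a}}=\sum_Sr^a_Se^a_S.$$
Both on and off $G$, $|F^a-F|\le\kappa L|\sqrt{\mu_\alpha}-\sqrt{\mu_a}|$. The vector $u_S=\langle F,e^a_S\rangle$ therefore satisfies $\|r^a-u\|_2\le\kappa Lh$.

Let $\Delta=\phi(a)-\phi(\alpha)$. For every $S$,
$$\langle e^a_S,e^\alpha_S\rangle=\prod_j\cos\Delta_j=1-h^2/2.$$
Hence $\|e^a_S-e^\alpha_S\|_2=h$ and $|u_S-r_{0S}|\le\sqrt Lh$. This proves (ii).

For (iii), put $q=2+\log(s+1)$. If $qh^2>1$, then $\|u-r_0\|_2\le2\sqrt L\le2h\sqrt{Lq}$. Otherwise let $b_j=|\sin\Delta_j|$, so that $\|b\|_2^2\le-2\log(1-h^2/2)\le2h^2$. Expanding $F$ gives
$$|u_S-(1-h^2/2)r_{0S}|\le\sum_{T\ne S}|r_{0T}|\prod_{j\in S\triangle T}b_j.$$
The right side is the coefficient of $x_S$ in $G_1G_2$, where $G_1=\sum_T|r_{0T}|x_T$ and $G_2=\prod_j(1+b_jx_j)-1$.

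We have $\|G_1\|_2\le\sqrt L$ and $\|G_1\|_\infty\le\sqrt{(s+1)L}$. Interpolation gives $\|G_1\|_{2q/(q-2)}\le e\sqrt L$. The inequality of Bonami (1970), $\|\sum c_Sx_S\|_q^2\le\sum(q-1)^{|S|}c_S^2$, gives $\|G_2\|_q^2\le e^{2qh^2}-1\le7qh^2$. By Hölder's inequality and Parseval's identity, $\|u-r_0\|_2\le Ch\sqrt{Lq}$. ∎

Call a family of sets *$q$-free* if no nonempty subfamily of at most $2q$ members has empty symmetric difference.

**Lemma 3.** *Let $g=\sum_Sr_Sx_S$ have at most $s$ terms and satisfy $\|g\|_\infty\le K$. If $q\ge2$ is even and $A\subseteq{\rm supp}(r)$ is $q$-free, then*
$$\sum_{S\in A}|r_S|\le CK\log(es)\big(1+\sqrt{|A|/q}\big).$$

**Proof.** Assume $A\ne\emptyset$. Each $T\in{\rm supp}(r)$ is the symmetric difference of at most one subfamily of $A$ of size at most $q$. Call this subfamily $U_T$ when it exists.

Let $d=\lceil\log_2(8s)\rceil$, and let $A'$ be a uniformly random subfamily of $A$. The probability that $A'$ contains some $U_T$ with $|U_T|>d$ is at most $1/8$. By symmetry, $A'$ carries at least half of $\sum_A|r_S|$ with probability at least $1/2$. Fix an $A'$ for which the first event fails and the second holds. Put $k=|A'|$.

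Let $(\zeta_S)_{S\in A'}$ be independent uniform signs, and define
$$X=\sum_{S\in A'}{\rm sgn}(r_S)x_S,\qquad\tilde X=\sum_{S\in A'}{\rm sgn}(r_S)\zeta_S,\qquad\tilde g=\sum_{T:\,U_T\subseteq A'}r_T\prod_{S\in U_T}\zeta_S.$$
Then $\|\tilde g\|_2\le K$. For every polynomial $\Pi$ of degree at most $q$, expansion into monomials and $q$-freeness give
$$\mathbb E\,\Pi(X)=\mathbb E\,\Pi(\tilde X),\qquad\mathbb E[g\,\Pi(X)]=\mathbb E[\tilde g\,\Pi(\tilde X)].\tag{12}$$

Take $\Pi(z)=\sum_{i\le q}(\omega z)^i/i!$ with $|\omega|\le\omega_0:=\frac15\sqrt{q/k}$. This polynomial is nonnegative because $q$ is even. Since $\mathbb E\tilde X^{2i}\le(2k)^ii!$,
$$\|e^{\omega\tilde X}-\Pi(\tilde X)\|_2\le\sum_{i>q}(2ek\omega^2/i)^{i/2}\le\sum_{i>q}2^{-i}\le1.$$
Together with (12), this gives
$$|\mathbb E[\tilde ge^{\omega\tilde X}]|\le K\,\mathbb E\,\Pi(\tilde X)+K\le3K\cosh^k\omega.$$

On the other hand, $\mathbb E[\tilde ge^{\omega\tilde X}]=F(\tanh\omega)\cosh^k\omega$, where
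$$F(z)=\sum_{T:\,U_T\subseteq A'}r_T\,z^{|U_T|}\prod_{S\in U_T}{\rm sgn}(r_S).$$
Thus $F$ has degree at most $d$, and $|F(z)|\le3K$ for $|z|\le\tanh\omega_0$. Bernstein's inequality for polynomials yields
$$\sum_{S\in A'}|r_S|=F'(0)\le\frac{3Kd}{\tanh\omega_0}\le3Kd\,(1+1/\omega_0).$$
The lemma follows. ∎

**Proof of Proposition 1.** Put $K=LB$ and $\tau=\varepsilon/(4\sqrt s)$. Round each coordinate toward zero to a multiple of $\tau$. This moves each point of $\mathcal R$ by at most $\varepsilon/4$, so it is injective on the separated set. Given the support, there are at most $(2K/\tau+1)^s$ rounded vectors, which is within the claimed bound. It remains to count the possible supports $A_0=\{S:|r_S|\ge\tau\}$.

For $i\ge1$, let $A_i$ be a maximal $2^i$-free subfamily of $A_{i-1}$. With $\Lambda=CK\log(es)/\tau$, Lemma 3 gives $|A_i|\le\Lambda(1+\sqrt{|A_i|/2^i})$. Hence $|A_i|\le2\Lambda$ if $|A_i|\le2^i$, and $|A_i|\le4\Lambda^22^{-i}$ otherwise. Also $|A_0|\le K^2/\tau^2\le\Lambda^2$.

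Let $I$ be the first index with $|A_I|\le2\Lambda$. Then $I\le\log_2(2s)$, and $|A_i|\le4\Lambda^22^{-i}$ for all $i<I$.

There are at most $2^{2M\Lambda}$ choices for $A_I$. By maximality, each member of $A_i$ is the symmetric difference of at most $2^{i+2}$ members of $A_{i+1}$. So, given $A_{i+1}$ with $i<I$, the number of choices for $A_i$ is at most
$$(s+1)^{2^{i+2}\cdot4\Lambda^22^{-i}}=(s+1)^{16\Lambda^2}.$$
In both counts, shorter lists are padded with the empty set. The logarithm of the number of supports is therefore at most $2M\Lambda+C\Lambda^2\log^2(es)$. This is the claimed bound. ∎

### EC.3. Technical Lemmas for Section 5.3

Fix $\mathcal S$ with $|\mathcal S|=s$. Note that $s+1\le2^m$.

**Lemma 4.** *If $P,P'\in\mathcal P_{\mathcal S}$ have coefficients $\theta,\theta'$ in (2), then $\|\theta\|_1\le4^m$ and $\|\theta-\theta'\|_1\le8^m\|P-P'\|_1$.*

**Proof.** Fix $S\in\mathcal S$. For each $T\in\mathcal S\cup\{\emptyset\}$ with $T\subsetneq S$, pick a point of $S\setminus T$. These points form a set $I\subseteq S$ with $|I|\le m$. Let $\alpha$ be the marginals of $P$, and put
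$$u_\alpha(y)=\prod_{j\in I}2(y_j-\alpha_j)\prod_{j\in S\setminus I}(2y_j-1).$$
For $T\in\mathcal S\cup\{\emptyset\}$, the sum $\sum_yu_\alpha g^\alpha_T$ factors over coordinates. It has a zero factor at any coordinate of $T\setminus S$ or $I\setminus T$, and it equals 1 when $T=S$. Hence $\theta_S=\mathbb E_Pu_\alpha$.

Now $|u_\alpha|\le2^m$ and $|u_\alpha-u_{\alpha'}|\le m2^m\|P-P'\|_1$. So $|\theta_S|\le2^m$ and $|\theta_S-\theta'_S|\le4^m\|P-P'\|_1$. Summing over $S$ proves the lemma. ∎

For a positive pmf $\nu$, write $\|F\|_\nu^2=\sum_yF(y)^2/\nu(y)$.

**Lemma 5.** *Let $V\subseteq\mathbb R^{\mathcal Y}$ be a linear space of dimension $d$, let $P_0$ be a pmf, and let $0<\gamma,\tau\le1/2$. Let $\mathcal B$ be the set of pmfs within Hellinger distance $\varepsilon$ of $P_0$ and within $\|\cdot\|_\nu$-distance $\tau$ of $V$. There are at most $(4/\gamma)^d$ positive pmfs such that every $P\in\mathcal B$ satisfies $\chi^2(P\|Q)\le120(\gamma\varepsilon^2+\tau)$ for one of them.*

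**Proof.** The set $\mathcal B$ is compact and convex, and we may assume it is nonempty. Let $\Pi$ be the orthogonal projection onto $V$ for $\|\cdot\|_\nu$, and let $\mathcal K=\Pi\mathcal B$. Take volumes in the affine hull of $\mathcal K$, of dimension $d'\le d$.

The average of ${\rm vol}(\mathcal K\cap(2x-\mathcal K))$ over $x\in\mathcal K$ is $2^{-d'}{\rm vol}(\mathcal K)$ (Stein 1956). So for some $x_0\in\mathcal K$, the symmetric set $\mathcal K_0=(\mathcal K-x_0)\cap(x_0-\mathcal K)$ has at least this volume.

Take a maximal disjoint family of translates of $\frac\gamma2\mathcal K_0$ with centers in $(1-\gamma)\mathcal K+\gamma x_0$. These translates lie in $\mathcal K$, so there are at most $(4/\gamma)^d$ centers. For each center $x$, fix $P_x\in\mathcal B$ with $\Pi P_x=x$, and put $Q_x=(1-\tau)P_x+\tau\nu$.

Let $P\in\mathcal B$. By maximality, some center $x$ belongs to $(1-\gamma)\Pi P+\gamma(x_0+\mathcal K_0)$. Thus $x=\Pi\bar P$, where $\bar P=(1-\gamma)P+\gamma U$ for some $U\in\mathcal B$. Since $P\le2\bar P$,
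$$\chi^2(P\|\bar P)\le6H^2(P,\bar P)\le6\gamma H^2(P,U)\le24\gamma\varepsilon^2.$$

Write $Q=Q_x$. We have $\|\bar P-P_x\|_\nu\le2\tau$ and $Q\ge\max(\tau\nu,P_x/2)$. Hence
$$\chi^2(\bar P\|Q)\le8\tau+2\tau^2\sum_y\frac{P_x^2+\nu^2}Q\le12\tau.$$
At points where $\bar P>2Q$, we have $|P-\bar P|\le\bar P\le2(\bar P-Q)$. Treating these points separately gives
$$\sum_y\frac{(P-\bar P)^2}Q\le2\chi^2(P\|\bar P)+4\chi^2(\bar P\|Q).$$
Therefore $\chi^2(P\|Q)\le4\chi^2(P\|\bar P)+10\chi^2(\bar P\|Q)\le120(\gamma\varepsilon^2+\tau)$. ∎

**Lemma 6.** *Let $P_0\in\mathcal P_{\mathcal S,\mathbf k}$ and $0<\varepsilon\le2$. There are at most $e^{CD_s}$ positive pmfs such that every $P\in\mathcal P_{\mathcal S,\mathbf k}$ with $H(P,P_0)\le\varepsilon$ satisfies $\chi^2(P\|Q)\le\varepsilon^2/16$ for one of them.*

**Proof.** Let $P$ have parameters $(\alpha,\theta)$, and let $P_0$ have parameters $(\alpha^0,\theta^0)$.

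*Step 1: localizing the marginals.* Put $\Delta=\phi(\alpha)-\phi(\alpha^0)$. The two pmfs share the index $\mathbf k$, so $\|\Delta\|_2\le1$. Choose a set $J$ of at most $m$ coordinates meeting every member of $\mathcal S$. For $j\in J$ we use $\Delta_j^2\le2\varepsilon^2$. Outside $J$ both laws are products, so
$$1-\frac{\varepsilon^2}2\le\prod_{j\notin J}\cos\Delta_j\le\exp\Big(-\frac12\sum_{j\notin J}\Delta_j^2\Big)\le1-\frac14\sum_{j\notin J}\Delta_j^2.$$
Thus $\|\Delta\|_2^2\le2(m+1)\varepsilon^2$.

*Step 2: the grid.* Let $\kappa=c\,16^{-m}$ with $c$ small. Divide $[0,\pi/2]^M$ into cubes of side $h=\pi/(2\lceil\sqrt M/(\kappa\varepsilon)\rceil)$. By Step 1 and a volume comparison, $\phi(\alpha)$ lies in one of at most $(C\sqrt m/\kappa)^M\le e^{CMm}$ cubes.

Fix such a cube and let $\phi(a)$ be its center. Then $\sin2\phi(a_j)\ge\sin h\ge h/2$. The identity $\sin^2u-\sin^2v=\sin(u-v)\sin(u+v)$ gives
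$$|\alpha_j-a_j|\le h\sin2\phi(a_j)=2h\sqrt{a_j(1-a_j)}.$$
So $b_j=(\alpha_j-a_j)/\sqrt{a_j(1-a_j)}$ satisfies $\|b\|_2\le\pi\kappa\varepsilon\le1$.

*Step 3: linearization.* Write $z_j=z_j(\cdot,a)$, and let $S$ range over $\mathcal S\cup\{\emptyset\}$. We have $g_S^\alpha=g_S^a\prod_{j\notin S}(1+b_jz_j)$. Let $V$ be spanned by the $s+1$ functions $g_S^a$ and the $M$ functions $z_j\sum_{S\not\ni j}\theta_S^0g_S^a$. By (2), $P$ differs from an element of $V$ by
$$F=\sum_S(\theta_S-\theta_S^0)\,g_S^a\sum_{j\notin S}b_jz_j+\sum_S\theta_S\,g_S^a\sum_{U\cap S=\emptyset,\ |U|\ge2}\ \prod_{j\in U}b_jz_j.$$

Each $|g_S^a|$ is a positive pmf. Under it, the products $\prod_{j\in U}z_j$ with $U\cap S=\emptyset$ are orthonormal. Take $\nu=(s+1)^{-1}\sum_S|g_S^a|$. Using Lemma 4 and the bound $e^x-1-x\le x^2$ on $[0,1]$,
$$\|F\|_\nu\le\sqrt{s+1}\,\big(\|\theta-\theta^0\|_1\|b\|_2+\|\theta\|_1\|b\|_2^2\big)\le C16^m\kappa\varepsilon^2\le\frac{\varepsilon^2}{3840}.$$

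Both $V$ and $\nu$ depend only on $\mathcal S$, $P_0$ and the cube. Apply Lemma 5 on each cube with $\gamma=1/3840$ and $\tau=\varepsilon^2/3840$. The total number of pmfs is at most $e^{CMm}C^{s+M+1}\le e^{CD_s}$, by (3). ∎

**Proof of Proposition 2.** Let $\varepsilon=\min(1,\sqrt{D_s/N})$. Choose a maximal set of centers in $\mathcal P_{\mathcal S,\mathbf k}$ with pairwise Hellinger distances greater than $\varepsilon$. For each center take the pmfs of Lemma 6 at radius $\varepsilon$. Discard those farther than $2\varepsilon$ from that center, since they are not needed for the cover. Let $\mathcal Q_{\mathcal S,\mathbf k}$ be the union of the remaining pmfs. Property (a) holds by construction.

Since $H^2\le\chi^2$, Lemma 6 splits any subset of $\mathcal P_{\mathcal S,\mathbf k}$ into at most $e^{CD_s}$ pieces of at most half its diameter. Fix a pmf $P$ and $i\ge0$. The centers that contribute a $Q$ with $H(P,Q)\le2^i\varepsilon$ form a set of diameter at most $2^{i+3}\varepsilon$. After $i+3$ halvings, each piece contains at most one center. Hence
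$$\big|\{Q\in\mathcal Q_{\mathcal S,\mathbf k}:H(P,Q)\le2^i\varepsilon\}\big|\le e^{C(i+1)D_s}.$$

If $\varepsilon=1$, the case $i=1$ bounds the whole sieve and proves (b). Otherwise $N\varepsilon^2=D_s\ge1$, and the sum in (b) is at most
$$e^{CD_s}+\sum_{i\ge1}\exp\{C(i+1)D_s-4^{i-1}D_s/20\}\le e^{C_0D_s}.$$
This completes the proof. ∎
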